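\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\vo}{\mathrm{vo}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ls}{\mathrm{ls}}
\numberwithin{equation}{section}

\begin{document}

\title{Lower Bound Theorems for Valid Orderings and Line Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We ask how few orders there can be in which a
line through a fixed point crosses $m$ hyperplanes in $\rr^d$ that have
no common point, finite or infinite. For $d=2$ the answer is Ungar's
theorem on slopes. We show that for $d=3$ and $m\geq6$ the minimum is
exactly $8k(k-1)$, where $k=\lfloor m/2\rfloor$, and that for every $d$
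it lies between $(m/174)^{d-1}$ and $2m^{d-1}$. We determine the exact
minimum number of line shellings through an interior point for
3-polytopes, and for centrally symmetric polytopes of every dimension.
We also solve Stanley's problem of counting the line shellings of a cube
through a generic point.

\section{Introduction}
Let $\ca$ be a set of $m$ affine hyperplanes in $\rr^d$, $d\geq2$, and
let $p$ be a point on none of them. Travel from $p$ along a generic
directed line, pass through infinity, and return to $p$. The order in
which the hyperplanes are met is a \emph{valid ordering}. These orderings
correspond to the regions of Stanley's \emph{valid order arrangement}
$\vo(\ca,p)$ \cite{st}, and their number is written $v(\ca,p)$. If $\ca$
consists of the facet hyperplanes of a polytope $\cp$ with $p$ in its
interior, then they are the line shellings of $\cp$ through $p$, and we
write $\ls(\cp,p)$ for their number.

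Stanley found the largest value of $v(\ca,p)$; in dual language the
formula goes back to Cover \cite{cover}. Our subject is the smallest
value. If the hyperplanes share a point, possibly at infinity, then the
problem reduces to a lower dimension. We assume that they do not, and
call $\ca$ \emph{spanning}.

The maximum occurs in general position, but a lower bound has to allow
for every kind of degeneracy. For $d=2$ the question is Scott's problem
on the number of slopes determined by a planar point set, and Ungar's
solution \cite{ungar} says that the minimum is $4\lfloor m/2\rfloor$ for
$m\geq4$. Ungar's theorem has been extended to dimension three by Pach,
Pinchasi and Sharir \cite{pps}, and, up to a constant factor, to all
dimensions by Alon and Pinchasi \cite{ap}. These extensions count
directions, that is, the \emph{hyperplanes} of $\vo(\ca,p)$. For $d\geq3$
this number does not determine the number of regions, which for a
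general arrangement of rank $d$ may be only linear in it.

We will show that a spanning arrangement of $2k$ planes in $\rr^3$ has at
least $8k(k-1)$ valid orderings (Theorem~\ref{thm:three}), and that a
centrally symmetric $d$-polytope with $2k$ facets has at least
$2^dk(k-1)\cdots(k-d+2)$ line shellings through any interior point
(Theorem~\ref{thm:sym}). Both bounds are attained for all $k\geq d$. For
arbitrary spanning arrangements with $d\geq4$ we do not find the exact
minimum, but we determine its $(d-1)$st root up to an absolute constant
factor (Theorem~\ref{thm:gen}). The applications include a question of
Carbonero et al.\ \cite{carb} on orderings by distance. All three proofs
borrow Ungar's idea of examining an ordering near its middle.

\section{Sweeps}
A \emph{sweep} of a finite set $S\subset\rr^d$ is the ordering of $S$ by
increasing values of an affine function that is injective on $S$. Let
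$\sw(S)$ be the number of sweeps. See Padrol and Philippe \cite{pp} for
background, including the following duality.

Put $p$ at the origin, and write the hyperplanes of $\ca$ as
$\{z: x\cdot z=1\}$ for $x\in S$. The line with direction $u$ meets them
in decreasing order of $x\cdot u$. Hence
$$ v(\ca,p)=\sw(S). $$
The arrangement is spanning if and only if $S$ affinely spans $\rr^d$.
For a polytope, $S$ is the vertex set of the polar. Since $\sw(S)$ is
invariant under translation, the condition $0\notin S$ is no restriction.

A \emph{flat} of $S$ is a nonempty intersection of $S$ with an affine
subspace, and its dimension is that of its affine span. If $G\subset F$
are flats and $\dim G=\dim F-1$, then we call $G$ a \emph{cut} of $F$. To
\emph{orient} $G$ is to declare one of its sides \emph{below} and the
other \emph{above}. These two words always exclude the points of $G$.

\begin{lem}\label{lem:ext}
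Let $G$ be an oriented cut of $F$, let $\pi$ be a sweep of $G$, and let
$J$ be a nonempty interval of $\pi$. Then $\pi$ extends to a sweep
$\sigma$ of $F$ such that
\begin{enumerate}
\item[(a)] the points below $G$ precede $J$, and the points above $G$
follow $J$;
\item[(b)] some point adjacent to $J$ in $\sigma$ lies outside $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be an affine function that is injective on $F$ and induces $\pi$.
Let $h$ be an affine function that vanishes on $G$ and is positive above
it. The function $f+th$ is injective on $F$ for all but finitely many
$t$. It satisfies the strict inequalities in (a) exactly for $t$ in some
ray $(t_0,\infty)$. At $t=t_0$ a point outside $G$ is tied with the first
or last point of $J$, and no other point of $G$ has that value. Any $t$
slightly greater than $t_0$ therefore gives (a) and (b).
\end{proof}

In the same family $f+th$, a fixed point outside $G$ visits every gap of
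$\pi$. Thus
\begin{equation}\label{eq:pyr}
\sw(F)\geq(|G|+1)\,\sw(G),
\end{equation}
with equality if $|F|=|G|+1$.

\section{Examples}\label{sec:ex}
The vertices of a regular $r$-gon determine $r$ directions, so they have
$2r$ sweeps. Take $r=m-d+2$ and form a pyramid $d-2$ times. By
\eqref{eq:pyr}, the resulting $m$ points have
\begin{equation}\label{eq:ex1}
2m(m-1)\cdots(m-d+2)
\end{equation}
sweeps.

Bipyramids do slightly better. Suppose that $S=-S$ consists of $2j$
nonzero points, and adjoin two points $\pm x$ in a new dimension. The
value of a linear function at $x$ is arbitrary, except that it must avoid
$0$ and the $2j$ values on $S$. So the number of sweeps is multiplied by
$2j+2$. Starting from a regular $2(k-d+2)$-gon, where $k\geq d$, we obtain
a set $B_{k,d}$ of $2k$ points on the unit sphere with
\begin{equation}\label{eq:ex2}
\sw(B_{k,d})=2^dk(k-1)\cdots(k-d+2).
\end{equation}
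Adjoining the center creates no new directions and does not change this
number. The polar of $B_{k,d}$ is the product of a regular polygon and a
$(d-2)$-cube.

The case $k=d$ is the cube with $p$ at its center. Stanley
\cite[\S3]{st} left open the enumeration for the cube with $p$ generic.
The answer involves the Catalan numbers $C_j$.

\begin{thm}\label{thm:cube}
Let $\chi_d(q)$ be the characteristic polynomial of the valid order
arrangement of the $d$-cube at a generic point, and let $r_d$ be its
number of regions, with $\chi_0=r_0=1$. Then
\begin{align*}
\sum_{d\geq0}\chi_d(q)\frac{z^d}{d!}
 &=\exp\Big((q-1)\sum_{j\geq1}(-2)^{j-1}C_j\frac{z^j}{j}\Big),\\
\sum_{d\geq0}r_d\frac{z^d}{d!}&=\exp\sum_{j\geq1}C_j\frac{(2z)^j}{j}.
\end{align*}
\end{thm}

\begin{proof}
For the cube $[0,1]^d$, the hyperplanes are the equalities among the $2d$
linear forms $u_i/(1-p_i)$ and $-u_i/p_i$. Take $p$ generic and rational.
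For a large prime $q$, the finite field method \cite[Thm.~3.11.10]{ec1}
shows that $\chi_d(q)$ counts the $u\in(\mathbb{F}_q^*)^d$ at which these
forms have distinct values.

Apply M\"obius inversion in the lattice of partitions of the $2d$ forms.
A partition defines a graph whose vertices are its blocks, with a directed
edge $i$ joining the two multiples of $u_i$. If this graph has a cycle,
then by genericity no $u\in(\mathbb{F}_q^*)^d$ makes the forms constant
on blocks. If it is a forest with $c$ components, then $(q-1)^c$ vectors
do. A tree with $j$ edges contributes the factor
$(-1)^{j-1}\prod_v(\deg v-1)!$ to the M\"obius function. The product
counts the plane embeddings of the tree. Rooting at the first edge, we
see that there are $2^{j-1}(j-1)!\,C_j$ plane trees with $j$ labeled
directed edges. The exponential formula gives the first identity, and
Zaslavsky's formula $r_d=(-1)^d\chi_d(-1)$ gives the second.
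\end{proof}

The numbers $r_1,r_2,\dots$ begin $2,12,136,2384$. The value $136$ agrees
with the computation in \cite{st}.

\section{Centrally symmetric polytopes}
We first need an inequality for matroids. Write
$(x)_r=x(x-1)\cdots(x-r+1)$. Let $M$ be a loopless matroid of rank
$d\geq2$ on $k$ elements. For an integer $g\geq0$, let $\nu_g(M)$ be the
number of ways to choose flats $F_1\subset\cdots\subset F_{d-1}$ of $M$,
of ranks $1,\dots,d-1$, together with integers
$1\leq j_1<\cdots<j_{d-1}$ satisfying $j_i\leq g+|F_i|$.

\begin{lem}\label{lem:mat}
We have $\nu_g(M)\geq(k+dg)(k+g-1)_{d-2}$. In particular,
$\nu_0(M)\geq(k)_{d-1}$.
\end{lem}

\begin{proof}
There are at least $d$ flats $A$ of rank one, so
$\sum_A(g+|A|)\geq k+dg$. This is the case $d=2$. For $d>2$, choose
$F_1=A$ and $j_1$ first, and put $h=g+|A|-j_1$ and $K=k-|A|$. There are
$\nu_h(M/A)$ ways to finish. By induction the choices with $F_1=A$ number
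at least
$$ \sum_{h=0}^{g+|A|-1}(K+(d-1)h)(K+h-1)_{d-3}=(g+|A|)(k+g-1)_{d-2}. $$
The sum telescopes because its term is $T(h+1)-T(h)$, where
$T(h)=h\,(K+h-1)_{d-2}$. Now sum over $A$.
\end{proof}

\begin{thm}\label{thm:sym}
Let $\cp$ be a centrally symmetric $d$-polytope with $2k$ facets, and let
$p$ be any interior point. Then
$$ \ls(\cp,p)\geq2^dk(k-1)\cdots(k-d+2). $$
Equality is attained for all $k\geq d\geq2$.
\end{thm}

\begin{proof}
Put $p$ at the origin. The facets come in parallel pairs, so $S$ consists
of $k$ pairs of vectors pointing in opposite directions. Let $M$ be the
matroid formed by one vector from each pair. In this proof we use only
the flats of $S$ cut out by linear subspaces. They correspond to the
nonempty flats of $M$ and have twice as many elements.

For such a flat $F$ and $1\leq j\leq|F|/2$, let $N_F(j)$ be the number of
sweeps of $F$ whose middle $2j$ points linearly span $F$. If $\dim F=1$
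then $N_F(j)=2$. Otherwise let $G$ be an oriented cut of $F$, and let
$\pi$ be a sweep counted by $N_G(i)$. Apply Lemma~\ref{lem:ext} to the
middle $2i$ points $J$ of $\pi$. Equally many points lie below and above
$G$, so $J$ is also the middle of $\sigma$. The middle $2i+2$ points of
$\sigma$ linearly span $F$, while $J$ linearly spans $G$. Hence $\sigma$
determines $i$, $G$, the orientation, and $\pi$. It follows that
$$ N_F(j)\geq2\sum_G\ \sum_{i<j,\ i\leq|G|/2}N_G(i). $$
Iteration gives $\sw(S)=N_S(k)\geq2^d\nu_0(M)$, and Lemma~\ref{lem:mat}
gives the bound. It is attained by \eqref{eq:ex2}.
\end{proof}

\section{Dimension three}
Throughout this section $S$ is a set of $m=2k$ points spanning $\rr^3$.
Without symmetry, a flat that occupies the middle of a sweep need not be
centered there. To keep track of such flats we use the \emph{$k$-set
polytope} $Q$ of \cite{evw}, the convex hull of the sums of the
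$k$-element subsets of $S$. Complementation makes $Q$ centrally
symmetric, and we write $-\Phi$ for the face opposite to $\Phi$.

Consider the face of $Q$ on which a linear function is least. If the
$k$th and $(k+1)$st smallest values on $S$ differ, then this face is a
vertex $v$, and the $k$ smallest points form its \emph{lower set} $L(v)$.
Otherwise the points with the median value form a flat $F$. The
minimizing $k$-sets then consist of all points with smaller values and
any $a$ points of $F$, where $0<a<|F|$. The face has the same dimension
as $F$, and we say that it has \emph{type} $(a,b)$, where $b=|F|-a$.

In particular, an edge $e$ has a collinear flat $\ell(e)$ and a type
$(a_e,b_e)$. Put $c_e=\min(a_e,b_e)$. The lower sets of the two vertices
of $e$ differ in the $c_e$ outermost points at each end of $\ell(e)$. We
say that these points \emph{cross} at $e$. The \emph{depth} of such a
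point is its position counted from the nearer end of $\ell(e)$. Let
$g_e\colon S\to\{0,\frac12,1\}$ be the average of the indicator functions
of the two lower sets. It equals $\frac12$ exactly at the crossing
points, and $g_{-e}=1-g_e$.

From each pair of opposite facets choose one whose type satisfies
$a\leq b$. Let $\Phi$ be a chosen facet, with flat $F$. Rotating a linear
function on the plane of $F$ takes us around the boundary of $\Phi$. An
edge $e$ corresponds to one direction, which orients $\ell(e)$ so that
$a-a_e$ points of $F$ are below it. We say that these points are
\emph{below $e$}. A vertex corresponds to an open arc shorter than a
half-turn, and the sweeps of $F$ from this arc are said to lie \emph{at}
the vertex. We will often use the fact that the order of the points on
$\ell(e)$ is constant during each open half-turn starting at $e$.

A \emph{stay} of a point $x$ in $\Phi$ is a maximal run of consecutive
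vertices $v$ with $x\in L(v)$, provided it is not the whole polygon. It
is bounded by two edges $e,e'$ at which $x$ crosses, say with depths
$j,j'$. The pairs $(x,e)$ and $(x,e')$ are its \emph{ends}. Note that
$\ell(e)=\ell(e')$ exactly when the stay lasts a half-turn, and that then
$j=j'$. With $\|\cdot\|$ denoting the $\ell^1$ norm, define the
\emph{cost} of the stay to be
$$ \|g_e-g_{e'}\|\ \text{ if }\ell(e)\neq\ell(e'),\qquad
   2(a-j)\ \text{ if }\ell(e)=\ell(e'). $$

\begin{lem}\label{lem:cost}
The total cost of all stays in the chosen facets is at least $m(m-2)$.
\end{lem}

\begin{proof}
First consider a stay with $\ell(e)=\ell(e')=\ell$. The points of
$F-\ell$ contribute $(a-a_e)+(a-a_{e'})$ to $\|g_e-g_{e'}\|$. On $\ell$
one of the two functions dominates the other, so $\ell$ contributes
$|a_e-a_{e'}|$. Hence $\|g_e-g_{e'}\|=2(a-\min(a_e,a_{e'}))$, and the
cost is at least
\begin{equation}\label{eq:same}
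\|g_e-g_{e'}\|+2(\min(c_e,c_{e'})-j).
\end{equation}
In particular, every stay costs at least $\|g_e-g_{e'}\|$.

Fix $x\in S$. For each stay of $x$ draw the chord joining the midpoints
of $e$ and $e'$. Draw also the opposite chord, and give both the cost of
the stay. The chords form a centrally symmetric family of disjoint closed
curves on the boundary of $Q$. An edge path from a vertex to its opposite
meets them an odd number of times, since $x$ lies in just one of the two
lower sets. Some curve must therefore be its own opposite. Otherwise all
the curves would project to contractible curves in the projective plane,
each of which meets the projected path an even number of times.

Let $\gamma$ be a self-opposite curve of $x$. If a point $y$ fails to
cross at some edge $e$ met by $\gamma$, then
$|g_e(y)-g_{-e}(y)|=1$. So $y$ contributes at least $2$ to the sum of
$\|g_e-g_{e'}\|$ around $\gamma$. If the edges met by $\gamma$ involve
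two different lines, then this applies to all $y\neq x$, and $\gamma$
costs at least $2(m-1)$.

Suppose instead that they all have the same line $\ell$. Let $c$ be the
least of their numbers $c_e$, and let $j\leq c$ be the depth of $x$.
Opposite edges lie on no common facet, so $\gamma$ has at least four
chords. By \eqref{eq:same} it costs at least
$$ 2(m-2c)+8(c-j). $$
The $j-1$ points of $\ell$ farther out than $x$ cross at the same edges
and precede $x$ during these stays. Hence $\gamma$ is a curve of each of
them too. Thus the pairs $(x,\gamma)$ of this kind fall into groups with
depths $1,\dots,t$, where $t\leq c$. The average cost in a group is at
least $2(m-2c)+4(c-1)=2(m-2)$.

There are at least $m$ pairs $(x,\gamma)$ in all. So the chords cost at
least $2m(m-2)$, and this counts every stay twice.
\end{proof}

Write a sweep $\pi$ of $F$ as
$\cdots\lambda_2\lambda_1\,|\,\rho_1\rho_2\cdots$, with $a$ points before
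the bar. The \emph{window} $[i,i']$ is the interval from $\lambda_i$ to
$\rho_{i'}$. If $a<b$, let the \emph{weight} $w(\pi)$ be the number of
noncollinear windows among $[i,i]$ and $[i,i+1]$, $1\leq i\leq a$. If
$a=b$, let it be twice the number of noncollinear windows among $[i,i]$,
$1\leq i\leq a$.

\begin{lem}\label{lem:weight}
For each chosen facet, the total weight of the sweeps of $F$ is at least
twice the total cost of the stays.
\end{lem}

\begin{proof}
A \emph{flag} is a pair $(v,e)$, where $v$ is a vertex of the edge $e$ of
$\Phi$. It carries the $c_e$ ends $(x,e)$ with $x\in L(v)$, whose depths
are $1,\dots,c_e$. It also determines an orientation and a sweep of
$\ell(e)$. By Lemma~\ref{lem:ext}, for $1\leq i\leq a_e$ and
$1\leq i'\leq b_e$ there is a sweep $\pi_{v,e}[i,i']$ at $v$ in which the
window $[i,i']$ lies in $\ell(e)$ and has a neighbor outside $\ell(e)$.

Suppose first that $a=b$. The sweeps $\pi_{v,e}[j,j]$, one for each end,
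are distinct and have weight at least $2(a-j)$. It suffices to show that
a stay costs at most $2a-j-j'$. This is clear if the lines coincide.
Otherwise $x$ contributes $0$ to the cost and the other crossing points
contribute $\frac12$ each, so the cost is at most $2a-c_e-c_{e'}$.

From now on let $a<b$.

\smallskip\noindent\emph{Slack.} Define the \emph{slack} of a stay to be
$2a+1-j-j'$ minus its cost. If the stay lasts exactly a half-turn, then
the slack is $1$. Otherwise the cost is
$2a-2\sum_{y\in F}\min(g_e(y),g_{e'}(y))$, and $x$ contributes $\frac12$
to the sum. Call a stay \emph{short} if it lasts less than a half-turn.
In a short stay, the $j-1$ points of $\ell(e)$ farther out than $x$ are
below $e'$ and contribute $\frac12$ each. In a stay of more than a
half-turn, the other $2c_e-j\geq j$ crossing points of $e$ do so instead.
The same holds with $e$ and $e'$ interchanged. We conclude that
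\begin{itemize}
\item a stay that is not short has slack at least $1$;
\item a short stay has slack at least twice the number of points below
both $e$ and $e'$.
\end{itemize}
Give each end of a stay its own copy of the slack. We must show that the
weights and these copies together supply $2(a-j)+1$ units for every end
of depth $j$.

\smallskip\noindent\emph{Assigning sweeps to ends.} If the lines of the
two edges at $v$ meet in a point $q\in F-L(v)$, call $q$ the \emph{pivot}
of $v$. It minimizes both edge directions on $F-L(v)$, so $\rho_1=q$ in
every sweep at $v$. Say that a sweep at $v$ \emph{belongs} to the flag
$(v,e)$ if $\lambda_1\in\ell(e)$ when $v$ has a pivot, and if
$\rho_1\in\ell(e)$ when it has none. No sweep belongs to two flags, and
$\pi_{v,e}[i,i']$ belongs to $(v,e)$. A flag is \emph{good} if the window
$[1,2]$ is noncollinear in some sweep belonging to it, and \emph{bad}
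otherwise.

If $v$ has no pivot then $(v,e)$ is good. Indeed, as we rotate from $e$
across the arc of $v$, the point $\rho_1$ starts on $\ell(e)$ and must
change inside the arc. At the first change, $\rho_1$ is tied with
$\rho_2$ but not with $\lambda_1$. So these three points are not
collinear in the preceding sweep.

At a good flag, assign such a sweep to the end of depth $1$, and assign
$\pi_{v,e}[j-1,j]$ to the end of depth $j\geq2$. These sweeps are
distinct and have the required weights $2(a-j)+1$ or more. At a bad flag,
assign $\pi_{v,e}[j,j]$ to the end of depth $j$. This sweep has weight at
least $2(a-j)$, so at most one unit is missing.

\smallskip\noindent\emph{Spare sweeps.} In two situations there is an
unassigned sweep of weight at least $a-a_e$, the number of points below
$e$. We may assume that this number is positive.

(i) Suppose that $(v,e)$ is good and $b_e=a_e+1$. Then
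$\pi_{v,e}[a_e,a_e+1]$ is unassigned and has weight at least
$2(a-a_e)-1$.

(ii) Suppose that $b_e\geq a_e+2$ and that the other flag $(v,e')$ at $v$
is bad. Then $v$ has a pivot. For a sweep at $v$, let $t$ be greatest
such that $\rho_1,\dots,\rho_t\in\ell(e)$. Next to the direction of $e$
we have $t=b_e$. In the sweeps belonging to $(v,e')$ we have
$\rho_2\in\ell(e')$, so $t=1$. The points of $\ell(e)$ are never tied
inside the arc, so by continuity all intermediate values of $t$ occur.
Thus at least $a_e+1$ sweeps at $v$ have $t\geq2$, and at most $a_e$ of
them are assigned. In each of them $[a_e+1,a_e+1]$ is noncollinear, so
the weight is at least $2(a-a_e)$.

In both cases $\rho_1,\rho_2\in\ell(e)$. Hence the spare sweeps obtained
for different flags are different.

\smallskip\noindent\emph{The missing units.} Let $(x,e_0)$ be an end at a
bad flag $(v_1,e_0)$. If its stay is not short, use its own slack.
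Otherwise walk along the boundary $e_0,v_1,e_1,v_2,\dots$, going past
$e_i$ as long as $b_{e_i}=a_{e_i}+1$ and $(v_{i+1},e_i)$ is bad.

Let $q$ be the pivot of $v_1$. Whenever we go past an edge, $q$ is the
middle point of its line, and so is the pivot of the next vertex as well.
Since $x$ and $q$ lie on $\ell(e_0)$, the point $x$ strictly precedes $q$
throughout its short stay, including the final direction. By induction
$x$ is below each edge $e_i$ that we reach, $i\geq1$. The walk therefore
stops at some $e_i$ before the stay is over.

If $b_{e_i}=a_{e_i}+1$, take a unit from the spare sweep (i) of
$(v_{i+1},e_i)$. If $b_{e_i}\geq a_{e_i}+2$, take a unit from the spare
sweep (ii) of $(v_i,e_i)$. If $b_{e_i}\leq a_{e_i}$, then $q$ crosses at
$e_i$ and begins a stay. Since $x$ precedes $q$, this stay is contained
in that of $x$. So it is short, and $x$ is below both of its edges. Take
a unit from the slack of the end $(q,e_i)$.

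Each of these sources determines $e_i$ and the direction of the walk. It
is therefore used at most once by any point $x$, which must be below
$e_i$, and in the last case below both edges of the stay of $q$. By the
bounds above, no source is overdrawn.
\end{proof}

\begin{thm}\label{thm:three}
Let $\ca$ be a spanning arrangement of $2k$ or $2k+1$ planes in $\rr^3$,
and let $p$ lie on none of them. Then
$$ v(\ca,p)\geq8k(k-1). $$
In both cases equality is attained for all $k\geq3$.
\end{thm}

\begin{proof}
Deleting a point cannot increase the number of sweeps, so we may assume
that $S$ has $m=2k$ points and spans $\rr^3$. A facet of $Q$ of type
$(a,b)$ gives an oriented cut $F$ with $k-a$ points below it. Apply
Lemma~\ref{lem:ext} to every sweep of $F$ and every noncollinear window
of the form $[i,i+1]$ if $a<b$, or $[i,i]$ if $a\geq b$. Do this for all
facets. A chosen facet and its opposite together produce
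$\sum_\pi w(\pi)$ sweeps of $S$.

In the resulting sweep, the window used is one of the nested windows
$[1,1]\subset[1,2]\subset[2,2]\subset\cdots$ about the middle. Nested sets
span at most one plane. So the sweep determines $F$, its orientation, and
the sweep of $F$, and then by Lemma~\ref{lem:ext}(b) it determines $i$.
The sweeps are thus distinct, and Lemmas~\ref{lem:cost}
and~\ref{lem:weight} give $\sw(S)\geq2m(m-2)$. Equality holds for
$B_{k,3}$, with or without its center.
\end{proof}

\section{Arbitrary dimension}
In higher dimensions we encode tuples of points by sweeps, allowing a
bounded amount of extra information for each coordinate.

\begin{lem}\label{lem:code}
If $S$ spans $\rr^d$, $d\geq2$, then the number of affinely independent
sequences $(x_1,\dots,x_{d-1})$ in $S$ is at most $32^{d-1}\sw(S)$.
\end{lem}

\begin{proof}
Let $m=|S|$. Fix such a sequence, and let $Y_i$ be the flat spanned by
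$x_1,\dots,x_i$.

\smallskip\noindent\emph{A chain of cuts.} Put $F_d=S$ and $z_d=m/2$. For
$i=d-1,\dots,1$ we will choose an oriented cut $F_i$ of $F_{i+1}$
containing $Y_i$. Let $z_i$ be $z_{i+1}$ minus the number of points of
$F_{i+1}$ below $F_i$. Let $\alpha_i$ be the smaller of the numbers of
points of $F_i$ on the two sides of $Y_i$. We require that
\begin{equation}\label{eq:deep}
\alpha_i+\tfrac12|Y_i|\leq z_i\leq|F_i|-\alpha_i-\tfrac12|Y_i|.
\end{equation}

To find $F_i$, rotate an oriented hyperplane of the span of $F_{i+1}$
about $Y_i$. Follow the number of points below it, plus $\frac12|Y_i|$.
To each position at which it contains a cut, attach the closed interval
between the values just before and just after. Condition \eqref{eq:deep}
says that this interval contains $z_{i+1}$. Consecutive intervals share
an endpoint, and the midpoints for opposite positions add up to
$|F_{i+1}|$. This settles $i=d-1$. If $i<d-1$, start at $Y_{i+1}$ with
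$\alpha_{i+1}$ points below, and make a half-turn in the direction that
sends $x_{i+1}$ below. The first and last midpoints are the two bounds on
$z_{i+1}$ in \eqref{eq:deep}. So some position in this closed half-turn
can serve as $F_i$.

\smallskip\noindent\emph{Indices of the points.} Put $T_0=0$ and
$T_i=\alpha_i+|Y_i|$. The point $x_1$ has position $T_1$ in one of the
two sweeps of $F_1$. We claim that $x_{i+1}$ is among the first
$T_{i+1}-T_i$ entries of one of four lists that depend only on $F_{i+1}$,
the oriented cut $F_i$, and $Y_i$.

Two of the lists are the two sides of $Y_i$ in $F_i$, in any fixed order.
If $F_i=Y_{i+1}$, then one of them contains $x_{i+1}$ and has length at
most $|Y_{i+1}|-|Y_i|-\alpha_i$, as required. The other two lists contain
the points of $F_{i+1}$ below $F_i$, ordered by their angle about $Y_i$
in either direction, with ties broken in a fixed way. If
$F_i\neq Y_{i+1}$, use the order in which the rotating hyperplane passes
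them. The entries up to $x_{i+1}$ are on or below $Y_{i+1}$, and outside
$Y_i$. There are $\alpha_{i+1}+|Y_{i+1}|-|Y_i|$ such points in $F_{i+1}$.
At least $\alpha_i$ of them form a side of $Y_i$ in $F_i$ and so are not
in the list. This proves the claim.

Let $r_i\geq1$ be the position of $x_i$ in its list. By \eqref{eq:deep},
\begin{equation}\label{eq:room}
r_1+\cdots+r_i\leq T_i\leq2\min(z_i,|F_i|-z_i).
\end{equation}

\smallskip\noindent\emph{The sweep.} We construct sweeps $\pi_i$ of
$F_i$, each with an interval $W_i$ spanning $F_i$. Take any $\pi_1$, let
$q$ be its point in position $\lceil z_1\rceil$, and let $W_1$ consist of
$q$ and a neighbor. Given $\pi_i$ and $W_i$, let $t_i$ be the largest
integer at most $(r_i-1)/2$ such that $\pi_i$ has at least $t_i$ points
on each side of $W_i$. Enlarge $W_i$ by $t_i$ points on each side, and
apply Lemma~\ref{lem:ext} to this interval to get $\pi_{i+1}$. Adjoin a
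neighbor outside $F_i$ to get $W_{i+1}$. Then $q$ has position
$\lceil z_i\rceil$ in $\pi_i$, and all the $W_i$ are intervals of
$\pi_d$.

Put $\epsilon_i=r_i-1-2t_i\geq0$. If $\epsilon_i\geq2$, then the enlarged
interval reaches an end of $\pi_i$, so one side of $q$ has at most
$t_1+\cdots+t_i+i$ points. By \eqref{eq:room} each side has at least
$\frac12(r_1+\cdots+r_i)-1$ points. Hence
$\epsilon_1+\cdots+\epsilon_i\leq i+2$. Taking the last such $i$, if
there is one, gives $\epsilon_1+\cdots+\epsilon_{d-1}\leq d+1$. So there
are at most $\binom{2d}{d-1}\leq4^{d-1}$ possible sequences $\epsilon$.

Record $\pi_d$, the sequence $\epsilon$, the choice of list for each
$x_i$, and the sides on which the $d$ neighbors were adjoined. There are
at most
$$ \sw(S)\cdot4^{d-1}\cdot(2\cdot4^{d-2})\cdot2^d=32^{d-1}\sw(S) $$
records. The record determines $q$, which has position $\lceil m/2\rceil$,
and hence $W_1$. Given $W_i$ we know $F_i$. We find $t_i$ by moving from
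$W_i$ toward the recorded side until we leave $F_i$. This gives $W_{i+1}$
and the orientation of $F_i$. We then know all the $r_i$, and can read
$x_1,x_2,\dots$ from their lists in turn.
\end{proof}

\begin{thm}\label{thm:gen}
Let $\ca$ be a spanning arrangement of $m$ hyperplanes in $\rr^d$, and let
$p$ lie on none of them. Then
$$ v(\ca,p)\geq(m/174)^{d-1}. $$
For all $m>d$ there is such a pair with $v(\ca,p)\leq2m^{d-1}$.
\end{thm}

\begin{proof}
Choose a flat $G$ that maximizes $|G|-\frac{m}{2d}\dim G$, and let
$r=\dim G$. Comparison with $S$ gives $|G|\geq m/2$, so $r\geq1$. A flat
of dimension $i$ inside $G$ misses at least $m(r-i)/2d$ points of $G$.
Choosing points one at a time, we find at least $r!\,(m/2d)^{r-1}$
affinely independent sequences of length $r-1$ in $G$. By
Lemma~\ref{lem:code}, $\sw(G)\geq r!\,(m/64d)^{r-1}$, and this is trivial
if $r=1$. Applying \eqref{eq:pyr} $d-r$ times, we get
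$$ \sw(S)\geq\Big(\frac m{64}\Big)^{d-1}\frac{r!}{d^{r-1}}
 \geq\Big(\frac m{64}\Big)^{d-1}\frac{d!}{d^{d-1}}
 \geq\Big(\frac m{64e}\Big)^{d-1}, $$
and $64e<174$. The second assertion is \eqref{eq:ex1}.
\end{proof}

\section{Applications}
The extremal set of odd size in Theorem~\ref{thm:three} contains its own
center, so it does not come from a polytope. For polytopes the odd case
has a larger minimum and an easier proof.

\begin{thm}\label{thm:poly}
Let $m\geq5$. Among all 3-polytopes $\cp$ with $m$ facets and interior
points $p$, the least value of $\ls(\cp,p)$ is $2m(m-2)$ if $m$ is even
and $2m(m-1)$ if $m$ is odd.
\end{thm}

\begin{proof}
Prisms and pyramids over regular polygons attain these values, by
Section~\ref{sec:ex}. The even case now follows from
Theorem~\ref{thm:three}.

Let $m=2k+1$. Each oriented cut $F$ of $S$ is the vertex set of a convex
polygon. It determines at least $|F|$ directions, namely those from one
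vertex to the others and the one joining its two neighbors. Thus
$\sw(F)\geq2|F|$. Suppose that $k-a$ points are below $F$ and $k-b$ are
above, and put $t(F)=\max(0,\min(a,b))$. Apply Lemma~\ref{lem:ext} to the
intervals of lengths $3,5,\dots,2t(F)+1$ centered at position $a+1$. The
middle three points of the resulting sweep determine $F$, so as before
$$ \sw(S)\geq2\sum_Ft(F)\,|F|. $$

Now rotate an oriented plane about the line through two points
$x,y\in S$. The number of points below it passes from less than $k$ to at
least $k$ and back. Each passage occurs at an oriented cut $F$ in which
the line $xy$ has $\alpha\leq a-1$ points on one side and $\beta\geq a$ on
the other. Since $\alpha+\beta=a+b-1$, we get $\alpha<t(F)$. The polygon
has at most $t(F)|F|$ such lines. Hence $\sum_Ft(F)|F|\geq2\binom m2$.
\end{proof}

Carbonero et al.\ \cite{carb} study the orderings of a finite set by
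distance from a variable vantage point. They show that equally spaced
collinear points give the fewest, and ask for the minimum among sets that
lie in no hyperplane.

\begin{coro}
For $m$ points spanning $\rr^d$, the least number of distance orderings
lies between $(m/174)^{d-1}$ and $2m^{d-1}$. For $d=3$ and even $m\geq6$
it equals $2m(m-2)$.
\end{coro}

\begin{proof}
Every sweep is the distance ordering from a remote vantage point. For
points on a sphere, every distance ordering is a sweep. The examples
\eqref{eq:ex1} and \eqref{eq:ex2} lie on spheres, so the assertions follow
from Theorems~\ref{thm:gen} and~\ref{thm:three}.
\end{proof}

\section{Further vistas}
We expect that the symmetry in Theorem~\ref{thm:sym} is unnecessary.

\begin{conj}
Every spanning arrangement of $2k\geq2d$ hyperplanes in $\rr^d$ satisfies
$v(\ca,p)\geq2^dk(k-1)\cdots(k-d+2)$.
\end{conj}

This is Ungar's theorem for $d=2$ and Theorem~\ref{thm:three} for $d=3$.
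By Theorem~\ref{thm:gen} it holds for all $d$ up to a factor exponential
in $d$.

It would also be interesting to describe the cases of equality in
Theorems~\ref{thm:sym} and~\ref{thm:three}. Finally, one can ask whether
the bounds hold term by term. Among spanning sets of $2k$ points, does
$B_{k,d}$ minimize the absolute value of every coefficient of the
characteristic polynomial of the valid order arrangement? The second
coefficient counts directions, so an affirmative answer would give both
the sharp bound for directions and the conjecture above.

\end{document}
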